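\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\biboptions{sort&compress}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{frontmatter}

\title{Exact values of linear widths of the classes $W^rH^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $r,n\geq1$ we construct a linear operator with values in a $2n$-dimensional space of periodic splines whose uniform error on the class $W^rH^\omega$ equals the Kolmogorov width $d_{2n}(W^rH^\omega,C)$. The same operator serves every concave modulus of continuity $\omega$. This solves Korneichuk's problem on the linear widths of $W^rH^\omega$ in $C$ for all $r\geq1$ and all even dimensions, and gives sharp asymptotics in odd dimensions. For $r=0$ the equality of linear and Kolmogorov widths fails.
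\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout, $C$ is the space of continuous $2\pi$-periodic functions with the uniform norm, and $\omega$ is a concave modulus of continuity. For $r=0,1,\dots$ the class $W^rH^\omega$ consists of the $r$ times continuously differentiable $f\in C$ such that
\begin{equation*}
|f^{(r)}(t')-f^{(r)}(t'')|\leq\omega(|t'-t''|),\qquad t',t''\in\R .
\end{equation*}
For $r\geq1$ it is, up to additive constants, the class of convolutions of the Bernoulli kernel with functions from $H^\omega=W^0H^\omega$.

The Kolmogorov and linear widths of a set $W\subset C$ are
\begin{equation*}
d_N(W,C)=\inf_{X}\sup_{f\in W}\inf_{g\in X}\|f-g\|_C,\qquad
\lambda_N(W,C)=\inf_{U}\sup_{f\in W}\|f-Uf\|_C .
\end{equation*}
Here $X$ ranges over the $N$-dimensional subspaces of $C$, and $U$ over the bounded linear operators in $C$ of rank at most $N$. Clearly $d_N\leq\lambda_N$. The general theory is presented in \cite{Kor91,Pinkus,Tikh}.

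Let $f_{n,0}$ be the odd function that equals $\frac12\omega(2t)$ on $[0,\frac{\pi}{2n}]$ and satisfies $f_{n,0}(t+\frac\pi n)=-f_{n,0}(t)$. Let $f_{n,r}$ be its $r$th periodic integral with zero mean.

\textbf{Theorem 1 (N.P.~Korneichuk \cite{Kor71}, V.I.~Ruban \cite{Ruban}).}
\textit{For $r\geq0$ and $n\geq1$,}
\begin{equation*}
d_{2n-1}(W^rH^\omega,C)=d_{2n}(W^rH^\omega,C)=\|f_{n,r}\|_C .
\end{equation*}

For convolutions with the unit ball of $L_\infty$, such as the Poisson integrals studied by Serdyuk and Bodenchuk \cite{SB}, the sharp upper bound comes from a linear method. A matching lower bound for $d_N$ then determines $\lambda_N$ too. Much less is known for convolutions with $H^\omega$, as is pointed out in \cite{SB}; see also \cite{SS,Shev}. Even for the Bernoulli kernel, the upper bound in Theorem~1 rests on nonlinear approximation. The problem of finding the linear widths of these classes goes back to Korneichuk (see \cite{Kor91,Kor96,Skor}). To our knowledge, exact values have been found in the following situations:
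\begin{itemize}
\item $\omega$ is linear on $[0,\pi/n]$, where the answer is that for the Sobolev class $W^{r+1}_\infty$ (see \cite{Kor91,Tikh});
\item $r=1$ and $N$ is even, by Malozemov's estimate for interpolating broken lines \cite{Mal};
\item $r=0$ and $N=1$, by Skorokhodov \cite{Skor}, who also found the best error within a wide class of positive methods.
\end{itemize}

We show that $\lambda_{2n}(W^rH^\omega,C)=\|f_{n,r}\|_C$ for every $r\geq1$ and every concave $\omega$. As in \cite{SB}, the work lies in the sign structure of spline interpolation at displaced nodes. Here we use the displacement at which interpolation degenerates. We then correct the resulting error kernel so that, at the extremal points, it consists of symmetric arches.

We shall need two classical facts. Call a nonnegative Lipschitz function $h$ a \emph{bump} if it vanishes outside an interval of length one and is first nondecreasing, then nonincreasing. Put
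\begin{equation*}
N_b(h)=\max_{a}\int_{a-b}^{a+b}h(t)\,dt,\qquad 0<b\leq\half .
\end{equation*}
By concavity there is a nonnegative measure $\eta$ on $(0,\frac12]$ such that $\omega(l)=\int\min(l,2b)\,d\eta(b)$ for $0\leq l\leq1$. Let $l(y)$ be the length of the interval $\{h>y\}$. If the modulus of continuity of $\phi$ is at most $\omega$, then pairing the ends of these intervals gives
\begin{equation}\label{KS}
\Bigl|\int h'(t)\phi(t)\,dt\Bigr|\leq\int_0^\infty\omega(l(y))\,dy=\int N_b(h)\,d\eta(b).
\end{equation}
This is a form of the Korneichuk--Stechkin lemma \cite{Kor91}.

The second fact comes from Schoenberg's theory \cite{Sch}. Bounded data on $\Z$ have a unique bounded interpolant among the splines of degree $r$ with simple knots at $\frac{r+1}{2}+\Z$. The fundamental function $L$ of this interpolation is even and decays exponentially. The zeros of the Euler--Frobenius polynomials, both for knots and for midpoints, are simple and negative, and their set is invariant under $z\mapsto1/z$.

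\section{Main results}

\textbf{Theorem 2.}
\textit{Let $r,n\geq1$. There is a bounded linear operator $U=U_{n,r}$ from $C^r$ to a $2n$-dimensional space of periodic splines of degree $r$ with equally spaced knots such that, for every concave $\omega$,}
\begin{equation*}
\sup_{f\in W^rH^\omega}\|f-Uf\|_C=\|f_{n,r}\|_C .
\end{equation*}

\textbf{Proof.}
By Theorem~1 only the upper bound is needed. Rescale the variable so that the period is $2n$. Put $m=r+1$, and let $\theta=0$ for even $m$ and $\theta=\frac12$ for odd $m$. The intervals $[j-\frac12,j+\frac12]$, $j\in\Z$, will be called \emph{cells}. A function is \emph{antiperiodic} if it changes sign under the shift by $1$.

Let $\Sp$ be the space of splines of degree $r$ with simple knots at $\theta+\frac12+\Z$. Let $G=G_m$ be the even antiperiodic Euler spline of degree $r$ with $G(0)=1$. It decreases on $[0,1]$, and
\begin{equation*}
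G^{(m)}=\nu\sum_j(-1)^j\delta_{j-\theta}
\end{equation*}
with a constant $\nu\neq0$. The antiperiodic elements of $\Sp$ are the multiples of the odd function $\E(x)=G(x-\frac12)$. Set
\begin{equation*}
g_b(x)=\int_{-b}^bG(x-t)\,dt,\qquad M_b=g_b(0).
\end{equation*}
Comparing derivatives of order $m$, we see that $\nu^{-1}\int g_b\,d\eta(b)$ is a translate of $f_{n,r}$. Hence
\begin{equation}\label{norm}
\|f_{n,r}\|_C=|\nu|^{-1}\int M_b\,d\eta(b).
\end{equation}

Call a continuous function $K(x,t)$ an \emph{error kernel} if
\begin{itemize}
\item $K(x+1,t+1)=K(x,t)$;
\item $K(\cdot,t)-\nu(\cdot-t+\theta)_+^r/r!\in\Sp$ for every $t$;
\item $K$ is Lipschitz in $t$, and $K$, $\partial_tK$ decay exponentially in $|x-t|$.
\end{itemize}
Such a kernel defines an operator $U$ by
\begin{equation*}
f(x)-Uf(x)=-\frac1\nu\int_\R\partial_tK(x,t)f^{(r)}(t-\theta)\,dt .
\end{equation*}
For smooth $f$, integrating by parts and differentiating $m$ times shows that $Uf$ is a $2n$-periodic element of $\Sp$. By approximation the same holds for all $f\in C^r$. In view of \eqref{KS} and \eqref{norm}, it is enough to find an error kernel with the following property. For a dense set of $x$ there is a locally finite decomposition into bumps $h_i$, independent of $b$, such that
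\begin{equation}\label{goal}
K(x,\cdot)=\sum_i\pm h_i,\qquad \sum_iN_b(h_i)\leq M_b\quad(0<b\leq\half).
\end{equation}

For $r=1,2$ the kernels are explicit. In these two cases we shift $x$ and $t$ so that the knots and the ends of the cells are the integers.

For $r=1$ take interpolation by broken lines. If $0\leq x\leq1$, the graph of $|K(x,\cdot)|$ is a triangle with base $[0,1]$ and height $4x(1-x)\leq1$. So \eqref{goal} holds.

For $r=2$ put $p(t)=t(1-t)$. For $0\leq t\leq1$ let
\begin{equation*}
k(x,t)=\begin{cases}
(x+1)^2p(t),&-1\leq x\leq0,\\
4(x-t)_+^2+(1-t)\bigl((1+2x)t-4x^2\bigr),&0\leq x\leq1,\\
-(2-x)^2p(t),&1\leq x\leq2,
\end{cases}
\end{equation*}
and let $k=0$ for the other $x$. Extend $k$ by $k(x+1,t+1)=k(x,t)$. The pieces join in a $C^1$ manner in $x$, so $K=\nu k/8$ is an error kernel. (The operator is the mean of two de Boor--Fix quasi-interpolants \cite{BF}.) Here $|\nu|=16$ and $M_b=4N_b(p)$, so the bumps of $k(x,\cdot)$ may contribute $2N_b(p)$ in total.

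Since $k(1-x,1-t)=-k(x,t)$, we may assume $0\leq x\leq\frac12$. The cells $[-1,0]$ and $[1,2]$ contribute $((1-x)^2+x^2)N_b(p)$. On $[0,1]$ the ratio $k/p$ increases from $\beta=1-6x+4x^2\geq-2x$ to $1+2x-4x^2$. Moreover, $k=t((3-2x)t+\beta)$ for $t\leq x$, and $k$ is concave and nonnegative for $x\leq t\leq1$. Thus $k_+$ is a bump, and it contributes at most $(1+2x-4x^2)N_b(p)$. If $\beta<0$, then $k_-$ is a parabolic arch lying under a translate of $\beta^2p/(3-2x)\leq2x^2p$. The three coefficients add up to $2$, as required.

From now on $m\geq4$. Put
\begin{equation*}
\sigma(x)=4.8x^2-3.2x^4,\qquad c=\Bigl(m\int_0^{1/2}G(t)\,dt\Bigr)^{-1}.
\end{equation*}
On $[0,\frac12]$ we have $G_4(x)=1-6x^2+4x^3$ and $G_5(x)=1-\sigma(x)$.

\textbf{Lemma 1.}
\textit{For $m\geq4$ and $0\leq x\leq\frac12$,}
\begin{equation*}
g_b(x)\leq(1-\sigma(x))M_b,\qquad G_4(x)\leq G_m(x)\leq1-\sigma(x).
\end{equation*}
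\textit{In particular, $\E(x)\leq3.2(x-2x^3+x^4)$ and $M_b\geq2b-4b^3+2b^4$. If $m\geq5$, then $c\leq5/8$.}

\textbf{Proof.}
Let $d=g_b-M_b(1-\sigma)$. Then $d(0)=d'(0)=d'''(0)=0$ and $d(\frac12)=d''(\frac12)=0$. The function $g_b^{(4)}$ is the convolution of $G^{(4)}$ with the indicator of $[-b,b]$, and it is nonincreasing on $[0,\frac12]$. So $d'''$ is concave there, and is first nonnegative, then nonpositive. It follows that $d''$, and then $d'$, is first nonpositive, then nonnegative. Hence $d\leq0$. Letting $b\to0$ gives $G_m\leq1-\sigma$.

For $d=G_4-G_m$ the third derivative is nonincreasing on $(0,\frac12)$, and the same argument gives $d\leq0$. Finally, $c=5/8$ for $m=5$, and $c\leq16/(5m)$ in general. \qed

We now construct the kernel of interpolation at the zeros of $\E$. For $z=-e^{i\zeta}$ consider the exponential spline
\begin{equation*}
\A(s,z)=\nu\sum_{k\ \mathrm{odd}}\frac{e^{i(k\pi+\zeta)(s+\theta)}}{(i(k\pi+\zeta))^m}.
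\end{equation*}
It is rational in $z$, and for $|z|>1$ it equals $\nu\sum_jz^j(s+\theta-j)_+^r/r!$. Also $\A(s+1,z)=z\A(s,z)$ and $\A(s,-1)=G(s)$. The nonzero roots of $\A(-\frac12,z)$ are those of an Euler--Frobenius polynomial of odd degree at least $3$. One of them is $-1$. Let $-e^{\pm\Lambda}$, $\Lambda>0$, be its two neighbours. Define
\begin{equation}\label{K0}
K_0(x,t)=\frac1{2\pi i}\oint\limits_{|z|=e^{-\Lambda/2}}
\Bigl[\A(x-t,z)-\frac{\A(x-\frac12,z)\A(-t,z)}{\A(-\frac12,z)}\Bigr]\frac{dz}{z}.
\end{equation}
Then $K_0(\cdot,t)-\nu(\cdot-t+\theta)_+^r/r!\in\Sp$. As a function of $t$, $K_0$ is a spline of degree $r$ with the knots of $G$ and one more knot at $x+\theta$. It is of class $C^2$ and vanishes for $x\in\Z$ and for $t\in\frac12+\Z$. Therefore
\begin{equation*}
K_0(x,t)=c\,\E(x)G(t)F(x,t)
\end{equation*}
with a continuous function $F$.

The bracket in \eqref{K0} is multiplied by $z$ when $x$ increases by $1$, and by $1/z$ when $t$ increases by $1$. It is regular at $z=1$, where the singular terms cancel. Since $\partial_\zeta\A(-\frac12,z)=i/c$ at $\zeta=0$, the residue of the integrand at $z=-1$ is $-c\,\E(x)G(t)$. Moving the contour outwards, we obtain
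\begin{equation*}
F(x,t)\to0\quad(t-x\to-\infty),\qquad F(x,t)\to1\quad(t-x\to+\infty).
\end{equation*}
The convergence is exponential, and so is the corresponding convergence of $\partial_tK_0$. The next pole gives, as the integer $l$ tends to $+\infty$,
\begin{equation}\label{limit}
e^{\Lambda l}\bigl(1-F(x,t+l)\bigr)\to \varkappa(x)u(t),\qquad u=S/G .
\end{equation}
Here $\varkappa\not\equiv0$, and $S(t)$ is a nonzero multiple of $\A(-t,-e^\Lambda)$. Thus $u(t+1)=e^{-\Lambda}u(t)$. Finally,
\begin{equation}\label{sym}
F(x,t)=F(x+1,t+1)=F(\half-t,\half-x)=1-F(-x,2\theta-t).
\end{equation}
The first two identities are immediate from \eqref{K0}. For the third, substitute $1/z$ for $z$ and use $\A(-s,1/z)=(-1)^m\A(s-2\theta,z)$ together with the residue at $-1$.

\textbf{Lemma 2.}
\textit{Let $x\notin\Z$ and $\lambda,\mu\in\R$.}
\begin{itemize}
\item[(a)] \textit{$F$ is nondecreasing in its second argument and nonincreasing in its first.}
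\item[(b)] \textit{On each cell, $|G|(F(x,\cdot)-\lambda)_+$ and $|G|(F(x,\cdot)-\lambda)_-$ are bumps.}
\item[(c)] \textit{$F(x,\cdot)+\mu u-\lambda$ changes sign at most twice on $\R$.}
\item[(d)] \textit{$(-1)^kL\geq0$ on $[k,k+1]$ for $k=0,1,\dots$}
\end{itemize}

\textbf{Proof.}
Take nonintegers $x_1,x_2,x_3$, numbers $a_1,a_2,a_3$ with zero sum, and a large even $N$. Put
\begin{equation*}
v(t)=\sum_{k\in\Z}\Bigl(\sum_{i=1}^3a_iF(x_i+2kN,t)\Bigr)-\lambda .
\end{equation*}
Then $Gv$ is a $2N$-periodic spline with at most $2N+3$ knots per period. By Rolle's theorem, $Gv$ and $(Gv)'$ have at most $2N+2$ sign changes per period. We may perturb $\lambda$ so that $v\neq0$ on $\frac12+\Z$. Since $G$ has $2N$ sign changes, $v$ has at most two. If $v$ has exactly two, then $|Gv|$ is unimodal on every interval where $Gv\neq0$, because a dip would give $(Gv)'$ two further sign changes.

Choose $(x_i)=(x,x+N/2,x+N)$ and $(a_i)=(1,a,-1-a)$. As $N\to\infty$, $v\to F(x,\cdot)-\lambda$ on bounded sets. The values of $v$ at $x-N/2$, $x+N/4$, $x+3N/4$ tend to $-\lambda$, $1-\lambda$, $1+a-\lambda$. For $\lambda\neq0,1$ choose $a$ so that the last number has the sign of $\lambda$. Then $v$ changes sign. If $F(x,t_1)>\lambda>F(x,t_2)$ for some $t_1<t_2$, then $v$ has four sign changes, which is impossible. So $F$ is nondecreasing in $t$, and \eqref{sym} completes (a). Part (b) follows by passing to the limit, first in $N$ and then in $\lambda$.

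Next choose $(x_i)=(x,x',x+N)$ and $(a_i)=(1,\mu,-1-\mu)$. In the limit we find that $F(x,\cdot)+\mu F(x',\cdot)-\lambda$ changes sign at most twice, for all $\mu$ and $\lambda$. Take $x'=x''-l$ with $\varkappa(x'')\neq0$ and apply \eqref{limit}. This gives (c).

Part (d) is known (cf.\ \cite{BS}); here is a short proof. Suppose that $(-1)^kL(s)<0$ for some $s\in(k,k+1)$. Periodize $L$ with a large period $2N$. Replace its zero data at $1,\dots,2N-1$ by small numbers, chosen so that the signs alternate along the nodes and the two points $s$, $2N-s$. The resulting spline has $2N$ knots and $2N+2$ sign changes, a contradiction. \qed

\textbf{Lemma 3.}
\textit{Let $Q=2.38$ for $m=4$ and $Q=1.65$ for $m\geq5$. For $x\notin\Z$, $j\in\Z$ and $|t|\leq\frac12$,}
\begin{equation*}
|F(x,j+t)-F(x,j)|\leq Q|t|\bigl(F(x,j+\half)-F(x,j-\half)\bigr).
\end{equation*}

\textbf{Proof.}
By \eqref{limit} and Lemma 2(a) we may normalize $u$ so that it is positive and nonincreasing, with $u(0)=1$. We first check that $u$ is strictly decreasing and that
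\begin{equation}\label{uineq}
\bigl(1-u(\half)\bigr)D(t)\geq\frac1{Qt},\qquad
D(t):=\frac1{1-u(t)}+\frac1{u(-t)-1},\quad 0<t\leq\half .
\end{equation}
In each of the three cases below, strict monotonicity is evident from the formulas.

Let $m=4$ and $\alpha=\frac23\sqrt{30}$. Then $e^{-\Lambda}=11-3\alpha$, and
\begin{equation}\label{S4}
S(t)=1-\alpha t+4t^2+(4\alpha-16)t^3,\qquad 0\leq t\leq1 .
\end{equation}
Consequently
\begin{equation*}
u(\pm t)=1+\frac{10t^2\mp\alpha t(1+2t)}{1+2t-2t^2},\qquad
D(t)=\frac{2}{\alpha t}\cdot\frac{(1+2t)^2-2t^2(1+2t)}{(1+2t)^2-7.5t^2}\geq\frac2{\alpha t}.
\end{equation*}
Since $1-u(\frac12)=0.7676\ldots$ and $\alpha=3.6514\ldots$, \eqref{uineq} follows.

Let $m=5$. Then $e^\Lambda=5+2\sqrt6$. On $[-\frac12,\frac12]$ both $S$ and $G$ are quartics that vanish at the ends. Hence
\begin{equation*}
u(t)=1-a\,\frac{t-\kappa t^2}{5/4-t^2}
\end{equation*}
with constants $a>0$ and $\kappa$. The relation $u'(-\frac12)=e^\Lambda u'(\frac12)$ gives $\kappa=2\sqrt6/5$. So
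\begin{equation*}
D(t)=\frac{2(5/4-t^2)}{at(1-0.96t^2)}\geq\frac{2.5}{at},\qquad 1-u(\half)>0.255a,
\end{equation*}
and \eqref{uineq} follows.

Let $m\geq6$. For $y=\tan\varphi\geq0$, the function $e^{\pi yt}\A(-t,-e^{\pi y})$ is proportional to
\begin{equation*}
P_y(t)=\mathrm{Re}\sum_{k=1,3,\dots}z_ke^{ik\pi t},\qquad z_k=\pm\frac{|1+iy|^m}{(k+iy)^m}.
\end{equation*}
Suppose $m\varphi\leq3.15$. Then $1+y^2<1.336$, and so $|z_k|\leq2.4\,(6/m)k^{-6}$ for $k\geq3$. For $y=0$ the factor $2.4$ may be dropped. The sums of $k^{-4}$, $k^{-5}$, $k^{-6}$ over odd $k\geq3$ are $0.01467\ldots$, $0.00452\ldots$, $0.00144\ldots$

At $t=\frac12$ the $k$th term has modulus $|z_k|\,|\sin(m\arctan(y/k))|$. Thus $P_y(\frac12)$ differs from $\pm\sin m\varphi$ by at most $0.0035\min(1,m\varphi)$. Its first positive root $y=\Lambda/\pi$ therefore satisfies $3.13<m\varphi<3.15$, and
\begin{equation*}
9.8/m\leq\Lambda\leq1.82 .
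\end{equation*}
For $y=\Lambda/\pi$ and for $y=0$ we have $P_y(\frac12)=0$. This means that $\sum i^{k-1}z_k$ is real, and then
\begin{equation*}
\frac{P_y(t)}{\cos\pi t}=\sum_{k\geq1}i^{k-1}z_k+2\,\mathrm{Re}\sum_{k\geq3}z_k\sum_{l=1}^{(k-1)/2}\pm e^{2\pi ilt}.
\end{equation*}
The logarithmic derivative of this function is bounded in modulus by
\begin{equation*}
\frac{\frac\pi2\sum_{k\geq3}(k^2-1)|z_k|}{1-\sum_{k\geq3}k|z_k|}.
\end{equation*}
This is at most $0.051\cdot6/m$ for $y=\Lambda/\pi$, and at most $0.021\cdot6/m$ for $y=0$. Hence $|(\ln u)'+\Lambda|\leq0.045\Lambda$. It follows that
\begin{equation*}
D(t)\geq\coth\frac{1.045\Lambda t}{2}\geq\frac2{1.045\Lambda t},\qquad 1-u(\half)\geq1-e^{-0.4775\Lambda}.
\end{equation*}
The quotient $1.045\Lambda/(2-2e^{-0.4775\Lambda})$ increases with $\Lambda$ and is below $1.64$ at $\Lambda=1.82$. This proves \eqref{uineq}.

Now write $F(x,t)=\Theta(u(t))$, where $\Theta$ is continuous on $(0,\infty)$. By Lemma 2(c) the graph of $\Theta$ crosses each line at most twice, so $\Theta$ is convex or concave. It is bounded, nonincreasing and not constant, so it is convex. By \eqref{sym}, $F(x,t)$ is also a concave function of $u(-t)$. Let $0<t\leq\frac12$ and $\Delta=F(x,j+t)-F(x,j)$. These two properties give
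\begin{equation*}
\frac{F(x,j+\half)-F(x,j)}{1-u(\half)}\geq\frac{\Delta}{1-u(t)},\qquad
\frac{F(x,j)-F(x,j-\half)}{1-u(\half)}\geq\frac{\Delta}{u(-t)-1}.
\end{equation*}
Add these inequalities and use \eqref{uineq}. The case $t<0$ follows from \eqref{sym}. \qed

The next lemma measures the cost of tilting a symmetric bump. For a function $\rho$ on $[-\frac12,\frac12]$ write $\langle\rho\rangle=\int_{-b}^b\rho(t)G(t)\,dt$.

\textbf{Lemma 4.}
\textit{Let $\rho$ be monotone on $[-\frac12,\frac12]$ and let $\rho G$ be a bump. If $\rho(0)\geq A\geq0$ and $|\rho(t)-\rho(0)|\leq\gamma|t|$ with $\gamma>0$, then}
\begin{equation*}
N_b(\rho G)\leq\langle\rho\rangle+\frac{\gamma^2}{11A+4\gamma}\,M_b .
\end{equation*}

\textbf{Proof.}
We may assume that $\rho$ is nondecreasing, $\gamma=1$ and $A=\rho(0)$. It suffices to consider intervals $I_a=[a-b,a+b]\subset[-\frac12,\frac12]$. A shift of $I_0$ to the left does not increase the integral of $\rho G$. For $a>0$,
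\begin{equation*}
\int_{I_a}\rho G-\langle\rho\rangle\leq A\bigl(g_b(a)-M_b\bigr)+\int_{I_a\setminus I_0}tG+\int_{I_0\setminus I_a}t_-G .
\end{equation*}
The last two integrals add up to $\int_{I_a}tG+\int_{I_0\setminus I_a}t_+G$. We have $\int_{I_a}tG\leq ag_b(a)$, because $G(a+s)\leq G(a-s)$ for $0\leq s\leq b$. The other term vanishes unless $b<a$. In that case $b\leq\frac14$, so $M_b\geq1.78b$, and the term is at most
\begin{equation*}
\half\min(b,a-b)^2\leq ab/4\leq0.141\,aM_b .
\end{equation*}
Put $y=\sqrt{\sigma(a)}\in[0,1]$. By Lemma~1 it remains to show that
\begin{equation}\label{elem}
a(1.141-y^2)\leq Ay^2+\frac1{11A+4}.
\end{equation}
By the inequality of arithmetic and geometric means, the right side is at least
\begin{equation*}
2y/\sqrt{11}-4y^2/11\geq y(0.603-0.3637y).
\end{equation*}
Since $a^2\leq y^2/4$, we have $a\leq y(4.8-0.8y^2)^{-1/2}\leq0.4565y(1+0.1y^2)$. So the left side of \eqref{elem} is at most $y(0.5209-0.404y^2)$. The quadratic $0.404y^2-0.3637y+0.0821$ has no real roots, and \eqref{elem} follows. \qed

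We can now define the method. Below, $y$ runs over $\frac12+\Z$. Put $\ell_y(x)=\E(y)L(x-y)$. Then $\ell_y\in\Sp$ and $\sum_y\ell_y=\E$. Let
\begin{equation*}
\Phi_j(y)=\begin{cases}F(y,j),&m=4,\\[2pt]
\half\bigl(F(y,j-\half)+F(y,j+\half)\bigr),&m\geq5.\end{cases}
\end{equation*}
For $j\in\Z$ and $|t|\leq\frac12$ set
\begin{equation}\label{K}
\begin{gathered}
K(x,j+t)=(-1)^jG(t)\rho_j(t),\\
\rho_j(t)=\rho_j(x,t)=c\sum_y\ell_y(x)\bigl(F(x,j+t)-\Phi_j(y)\bigr).
\end{gathered}
\end{equation}
As a function of $x$, $K-K_0$ belongs to $\Sp$. The function $K$ vanishes at the ends of the cells. It has the required decay, because $L$ decays exponentially and $F$ tends exponentially to its limits. So $K$ is an error kernel.

By \eqref{sym}, $\rho_{2\theta-j}(-x,-t)=\rho_j(x,t)$. It is therefore enough to prove \eqref{goal} for $0<x<\frac12$. The same symmetry shows that $\sum_j\langle\rho_j\rangle-g_b$ is an even function of $x$. This function is also an antiperiodic element of $\Sp$, so it vanishes:
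\begin{equation}\label{sum}
\sum_j\langle\rho_j\rangle=g_b(x)\leq(1-\sigma(x))M_b .
\end{equation}

Fix $x\in(0,\frac12)$ and put
\begin{equation*}
B=c\,\E(x),\qquad \mu_j=\rho_j(\half)-\rho_j(-\half),\qquad A_j=\half\bigl(\rho_j(\half)+\rho_j(-\half)\bigr).
\end{equation*}
Each $\rho_j$ differs from $BF(x,j+\cdot)$ by a constant. By Lemmas 2 and 3, $\rho_j$ is nondecreasing, the functions $(\rho_j-\lambda)_\pm G$ are bumps for every $\lambda$, and
\begin{equation}\label{mu}
|\rho_j(t)-\rho_j(0)|\leq Q\mu_j|t|,\qquad \sum_j\mu_j=B .
\end{equation}
It remains to compare the height of $\rho_j$ with its oscillation $\mu_j$.

\textbf{Lemma 5.}
\textit{If $m\geq5$, then}
\begin{equation*}
\sum_jA_j=G_{m-1}(x),\qquad A_j\geq\frac{T}{\E(x)}\,\mu_j,\quad\textit{where } T=0.9(\half-x).
\end{equation*}
\textit{If $m=4$, then $\rho_j(0)\geq w\mu_j$, where $w=0.275(1-4x^2)/x$.}

\textbf{Proof.}
Consider the kernel of interpolation at the half-integers,
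\begin{equation*}
K_1(x,t)=K_0(x,t)-\sum_yK_0(y,t)L(x-y)=cG(t)\sum_y\ell_y(x)\bigl(F(x,t)-F(y,t)\bigr).
\end{equation*}

Let $m\geq5$. Then $A_j$ is the mean of the values of $K_1(x,\cdot)/G$ at $j\pm\frac12$. We have
\begin{equation*}
\sum_j(-1)^jK_1(x,t+j)=G(x-t)-\E(x)G(\half-t).
\end{equation*}
Indeed, as functions of $x$ the two sides differ by an antiperiodic element of $\Sp$, and both vanish at $x=\frac12$. Dividing by $G(t)$ and letting $t\to\frac12$, we get $\sum_jA_j=G'(\frac12-x)/G'(\frac12)=G_{m-1}(x)$.

The function $\psi(s)=F(s,j+\frac12)$ is nonincreasing, and $\mu_j=B(\psi(x)-\psi(x+1))$. By Lemma 2(d), $y\,\ell_y(x)\geq0$. Hence
\begin{equation*}
\frac{2A_j}{c}=\sum_y|\ell_y(x)|\bigl(|\psi(x)-\psi(y)|+|\psi(x+1)-\psi(y+1)|\bigr).
\end{equation*}
For $|y|\geq\frac32$ the factor in parentheses is at least $\mu_j/B$. The factors for $y=\frac12$ and $y=-\frac12$ are at least $\psi(x)-\psi(\frac12)$ and $\psi(\frac12)-\psi(x+1)$, and these two numbers add up to $\mu_j/B$. Therefore
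\begin{equation}\label{Leb}
A_j\geq\frac{\mu_j}{2\E(x)}\min_{s=1/2\pm x}\ \sum_{k\neq0}|L(s-k)| .
\end{equation}
The last sum is not less than the value at $s$ of the spline that interpolates the $3$-periodic data $0,1,-1$. By Poisson summation for the B-spline, this value is
\begin{equation*}
\frac{\sum_k\epsilon_kk^{-m}\sin(2\pi ks/3)}{\sin(2\pi/3)\sum_k\epsilon_kk^{-m}},\qquad k\in1+3\Z,\quad \epsilon_k=(-1)^{m(k-1)/3}.
\end{equation*}
Here $\sum_{k\neq1}|k|^{-4}<0.069$ and $\sum_{k\neq1}|k|^{-5}<0.033$. Using $|\sin k\vartheta|\leq|k|\,|\sin\vartheta|$, we see that for $0\leq s\leq1$ the value is at least
\begin{equation*}
0.9\,\frac{\sin(2\pi s/3)}{\sin(2\pi/3)}\geq1.8\min(s,\half).
\end{equation*}
Together with \eqref{Leb} this proves the first assertion.

Let $m=4$. Then $\rho_j(0)=(-1)^jK_1(x-j,0)$. The function $K_1(\cdot,0)$ is the bounded cubic spline with knots and zeros at the half-integers and with one more knot at $0$, where its third derivative jumps by $48$. It is even. Direct verification gives, for $j\geq1$,
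\begin{align*}
\rho_0(0)&=(1-2x)\Bigl(\tfrac{3\sqrt3-1}{8}(1+2x)-2x^2\Bigr),\\
\rho_{\pm j}(0)&=\tfrac{6\sqrt3-9}{8}(2-\sqrt3)^{j-1}(1-4x^2)\bigl(1\pm\tfrac{2x}{\sqrt3}\bigr).
\end{align*}

For $|x|\leq\frac12\leq t$ the bracket in \eqref{K0} is $O(1/z)$ at infinity, and $-e^\Lambda$ is its only pole with $|z|>1$. So $c\,\E(x)(1-F(x,t))$ is a constant multiple of $S(\frac12-x)u(t)$ there. The constant is fixed by $c=0.8$ and by the equality $F(\frac12,\frac12)=\frac12$, which follows from \eqref{sym}. By \eqref{S4},
\begin{equation*}
S(\half-x)=xq(x),\qquad q(x)=(8-2\alpha)(1+2x^2)+(6\alpha-20)x .
\end{equation*}
Using \eqref{sym} for the cells on the left, we obtain for $j\geq1$
\begin{equation*}
\sum_{i\geq j}\mu_{\pm i}=0.4\,e^{-\Lambda(j-1)}x\,q(\pm x).
\end{equation*}
We have $e^{-\Lambda}<2-\sqrt3$ and $(6\sqrt3-9)/8>0.174$. Also $0.11\,q(s)\leq0.174(1+2s/\sqrt3)$ for $|s|\leq\frac12$, since $q$ is convex and the inequality holds at both ends. Hence $\rho_{\pm j}(0)\geq w\mu_{\pm j}$ for $j\geq1$.

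Finally, $B=2.4x-3.2x^3$, so
\begin{equation*}
\mu_0=B-0.4x\bigl(q(x)+q(-x)\bigr)\leq x(1.8424-4.315x^2).
\end{equation*}
It follows that $\rho_0(0)-w\mu_0\geq(1-2x)(0.0178-0.814x^2+2.373x^3)$. The cubic is positive for $x\geq0$, because $0.814x^2-2.373x^3<0.0143$. \qed

We now verify \eqref{goal}. By \eqref{sum}, there is a margin of $\sigma(x)M_b$ for the additional terms that come from Lemma~4. If $\mu_j=0$, then $\rho_j$ is constant and produces no such term.

\emph{Case $m\geq5$, $x\leq0.18$.} Put $a=T/\E(x)-\frac12$. Since $\E(x)\leq3.2x$, we have $a\geq0$. By Lemma~5, $\rho_j\geq A_j-\mu_j/2\geq a\mu_j$. So each $\rho_jG$ is a bump. Lemma~4 and \eqref{mu} give
\begin{equation*}
\sum_jN_b(\rho_jG)\leq g_b(x)+\frac{BQ^2}{11a+4Q}M_b .
\end{equation*}
By Lemma~1,
\begin{equation*}
\frac{BQ^2}{11a+4Q}=\frac{cQ^2\E(x)^2}{11T+1.1\E(x)}\leq\frac{17.43x^2}{4.95-6.38x}\leq4.6x^2\leq\sigma(x).
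\end{equation*}

\emph{Case $m\geq5$, $x>0.18$.} Put $\tau=\max(0,\frac12-T/\E(x))\in[0,\frac12]$ and write
\begin{equation*}
\rho_j=\bigl(A_j-(\half-\tau)\mu_j\bigr)+(1-\tau)\bigl(\rho_j-\rho_j(-\half)\bigr)-\tau\bigl(\rho_j(\half)-\rho_j\bigr).
\end{equation*}
The first term is a nonnegative constant by Lemma~5. After multiplication by $G$ this is a decomposition into three bumps. Apply Lemma~4 with $A=0$ to the last two. The three values of $N_b$ add up to at most
\begin{equation*}
(1-2\tau)\langle\rho_j\rangle+2\tau A_jM_b+(\tau+Q/4)\mu_jM_b .
\end{equation*}
By \eqref{sum} and Lemmas 1 and 5, the sum over $j$ is at most $\bigl(1-\sigma(x)+(\tau+Q/4)B\bigr)M_b$.

If $\tau=0$, then $QB/4\leq0.825x\leq\sigma(x)$. If $\tau>0$, then $(\tau+Q/4)B=c\,(0.9125\,\E(x)-T)$, and Lemma~1 gives
\begin{align*}
\sigma(x)-(\tau+Q/4)B&\geq0.28125-2.3875x+4.8x^2+x^3(3.65-5.025x)\\
&\geq0.28125-2.3875x+5.29x^2>0 .
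\end{align*}
Here we used that $x(3.65-5.025x)\geq0.49$ on $[0.18,\frac12]$.

\emph{Case $m=4$, $w\geq1$.} Then $x<\frac14$ and $\rho_j\geq\rho_j(0)-\mu_j\geq0$. We argue as in the first case, with $w$ in place of $a$:
\begin{equation*}
\frac{BQ^2}{11w+4Q}\leq\frac{13.6x^2}{3.025+9.52x-12.1x^2}\leq4.5x^2\leq\sigma(x).
\end{equation*}

\emph{Case $m=4$, $w<1$.} Put $\tilde\rho_j=\rho_j-\rho_j(0)$ and write
\begin{equation*}
\rho_j=\bigl(\rho_j(0)-w\mu_j\bigr)+w(\tilde\rho_j+\mu_j)+(1-w)\tilde\rho_j .
\end{equation*}
The first term is a nonnegative constant. For $\tilde\rho_j+\mu_j\geq0$, the additional term in Lemma~4 is $Q^2\mu_jM_b/(11+4Q)\leq0.28\mu_jM_b$.

The function $\tilde\rho_jG$ is the difference of two bumps, one on each half of the cell, both bounded by $Q\mu_j|t|G$. On $[0,\frac12]$ we have $tG\leq0.174$ and $\int_0^{1/2}tG=0.05625$. So the two values of $N_b$ together exceed $\langle\tilde\rho_j\rangle$ by at most
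\begin{equation*}
Q\mu_j\bigl(\min(0.696b,\,0.1125)+\min(b^2/2,\,0.05625)\bigr)\leq0.42\,Q\mu_jM_b\leq\mu_jM_b .
\end{equation*}
To check the first inequality, use $M_b\geq2b-4b^3$ on $(0,\frac16]$ and on $[\frac16,\frac14]$, and $M_b\geq\frac7{16}$ for $b\geq\frac14$.

The additional terms thus add up to at most $(1-0.72w)BM_b$. Finally,
\begin{align*}
\sigma(x)-(1-0.72w)B&=0.4752-2.4x+2.2656x^2+3.2x^3-0.6656x^4\\
&\geq0.4752-2.72x+4.17x^2>0,
\end{align*}
because $3.2x^3-0.6656x^4\geq2.86x^3\geq2.86(\frac23x^2-\frac19x)$.

So \eqref{goal} holds in all cases, and Theorem~2 follows. \qed

Theorem 2 determines the linear widths.

\textbf{Theorem 3.}
\textit{Let $r,n\geq1$ and let $\omega$ be a concave modulus of continuity. Then}
\begin{equation*}
\lambda_{2n}(W^rH^\omega,C)=d_{2n}(W^rH^\omega,C)=d_{2n-1}(W^rH^\omega,C)=\|f_{n,r}\|_C .
\end{equation*}
\textit{In particular,}
\begin{align*}
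\lambda_{2n}(W^2H^\omega,C)&=\frac18\int_0^{\pi/n}t\,\omega(t)\,dt,\\
\lambda_{2n}(W^3H^\omega,C)&=\frac1{32}\int_0^{\pi/n}t\Bigl(\frac{2\pi}n-t\Bigr)\omega(t)\,dt .
\end{align*}
\textit{For $n\geq2$,}
\begin{equation*}
\|f_{n,r}\|_C\leq\lambda_{2n-1}(W^rH^\omega,C)\leq\Bigl(\frac n{n-1}\Bigr)^{r+1}\|f_{n,r}\|_C .
\end{equation*}

\textbf{Proof.}
Let $J_\varepsilon$ be convolution with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. It maps $W^rH^\omega$ into itself, and $\|f-J_\varepsilon f\|_C\to0$ uniformly on the class. The operator $U_{n,r}J_\varepsilon$ is bounded in $C$ and has rank at most $2n$. By Theorem~2 its error on the class is at most $\|f_{n,r}\|_C+o(1)$ as $\varepsilon\to0$. Theorem~1 gives the reverse inequality.

In the original scale, \eqref{norm} reads
\begin{equation*}
\|f_{n,r}\|_C=\frac1{|\nu|}\Bigl(\frac\pi n\Bigr)^r\int_0^{1/2}|G'(t)|\,\omega\Bigl(\frac{2\pi t}n\Bigr)dt .
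\end{equation*}
This gives the two special formulas. Since $\omega(t)/t$ is nonincreasing, it also gives $\|f_{n-1,r}\|_C\leq(n/(n-1))^{r+1}\|f_{n,r}\|_C$. It remains to use $\lambda_{2n}\leq\lambda_{2n-1}\leq\lambda_{2n-2}$. \qed

The assumption $r\geq1$ cannot be removed. Let $N=2n$, let $k\geq3$ be an integer, and put $\varepsilon=2\pi/(kN)$ and $\omega(t)=\min(t,\varepsilon)$. Then $d_N(H^\omega,C)=\varepsilon/2$. Given $U$ of rank at most $N$, consider the polyhedron of nonnegative periodic broken lines $g$ with nodes $\varepsilon\Z$ and $Ug=U1$. It contains some $g$ with $\max g\geq k$. This is clear if it is unbounded. Otherwise the sum of the nodal values attains its maximum, which is at least $kN$, at a vertex, and a vertex has at most $N$ nonzero nodal values. The function $f=\varepsilon(g-1)/\max g$ lies in $H^\omega$, and $Uf=0$. Hence $\lambda_N(H^\omega,C)\geq(1-1/k)\varepsilon>d_N(H^\omega,C)$.

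We have not determined the exact linear widths for $r=0$. In odd dimensions Theorem~3 gives them only up to a factor $1+O(1/n)$.

\end{document}
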